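\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Step}{\textnormal{\textsc{Step}}}

\title{Fully Online Matching: Beating Balanced Ranking without Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang et al.\ (JACM 2020) proposed fully online matching, in which every vertex arrives online and can be matched until its deadline. On bipartite graphs, Ranking is $0.567$-competitive. The best known integral algorithm, Balanced Ranking by Huang, Tang, Wu, and Zhang (FOCS 2020), is $0.569$-competitive. The best known upper bound is $0.6132$, by Tang and Zhang (EC 2024).

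We improve both bounds. Our main result is a polynomial-time integral algorithm, Balanced Random, that is $\frac{7}{12}\approx 0.583$-competitive on bipartite graphs. It samples an unmatched neighbor in proportion to weights, and learns these weights by simulating itself. It looks at an edge only when an endpoint reaches its deadline, and its ratio is within $0.0025$ of $2-\sqrt2$, which no such algorithm can exceed, even fractionally. We also show that no algorithm, integral or fractional, is $0.6095$-competitive on bipartite graphs. Neither proof relies on a computer.
\end{abstract}

\section{Introduction}

In the online bipartite matching problem of Karp, Vazirani, and Vazirani~\cite{KVV90}, one side of a graph is given in advance, and each vertex of the other side must be matched or discarded as soon as it appears. The simplest randomized algorithm, Random, picks an unmatched neighbor uniformly, and its competitive ratio is only $\frac12$. Ranking instead follows one random order of the offline vertices throughout, and attains the optimal ratio $1-\frac1e$. If matches may be fractional, the deterministic Water-filling algorithm attains the same ratio~\cite{KP00}. Thus integrality costs nothing in this model.

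\paragraph{Fully Online Matching.}
In a ride-hailing market, both sides come and go. Huang et al.~\cite{HKTWZZ20} modeled such markets by giving every vertex an arrival time and a deadline. Here the two classic algorithms no longer perform equally well. The tight ratio of Water-filling is $2-\sqrt2\approx0.5858$, whereas that of Ranking on bipartite graphs is about $0.567$~\cite{HPTTWZ19}.

Huang, Tang, Wu, and Zhang~\cite{HTWZ20} showed that neither algorithm is optimal. Their Balanced Ranking adjusts each vertex's rank by its probability of being matched, and is $0.569$-competitive on bipartite graphs. Their Eager Water-filling is a $0.592$-competitive fractional algorithm. Tang and Zhang~\cite{TZ24} later raised the fractional ratio to $0.6$ (stated as $0.599$ in~\cite{HTWZ26}) and proved an upper bound of $0.6132$. To our knowledge, the integral ratio has stayed at $0.569$; see the recent account in~\cite{HTWZ26}.

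\subsection{Our Contributions}

We ask: \emph{how close can an integral algorithm get to Water-filling in the fully online model?} On bipartite graphs, we close about $85\%$ of the gap between $0.569$ and $2-\sqrt2$.

\paragraph{Beating Balanced Ranking.}
We abandon ranks and return to Random, with nonuniform probabilities.
\begin{itemize}
\item \textbf{Balanced Random:} At the deadline of a vertex $u$, choose positive weights $w_{uv}$, summing to one, on its neighbors with later deadlines. The weights depend on the instance so far, but not on the realized matching. If $u$ is unmatched, match it to an unmatched neighbor $v$ drawn with probability proportional to $w_{uv}$.
\end{itemize}

A primal dual analysis splits the gain of each matched edge between the dual variables of its endpoints, and needs $\E[\alpha_u+\alpha_v]\ge\Gamma$ for every edge. Our main observation is that, under a suitable split, this constraint holds \emph{on average for every choice of weights}:
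\[
\sum_{v} w_{uv}\,\E[\alpha_u+\alpha_v]>\frac7{12}.
\]
The weights that drive the sampling are also the ones that average the constraints. We can therefore keep shifting weight toward the violated constraints, by the multiplicative weights method, and obtain a distribution over weight vectors that satisfies all of them. See Section~\ref{sec:algorithm}.

\begin{theorem}\label{thm:main}
Balanced Random runs in polynomial time and is $\frac7{12}$-competitive for integral fully online matching on bipartite graphs.
\end{theorem}

The theorem remains valid if each edge is hidden until one of its endpoints reaches its deadline. In that harder model, even fractional algorithms on bipartite graphs cannot beat $2-\sqrt2$~\cite{HPTTWZ19,HTWZ26}. Hence the optimal integral ratio there lies between $0.5833$ and $0.5858$.

\paragraph{A Stronger Upper Bound.}
The hard instance of Tang and Zhang~\cite{TZ24} alternates complete bipartite graphs with upper triangular ones. We keep the alternation, but replace each complete bipartite graph by a nested family of them. Although all of these edges are announced in advance, the nesting directs more of the algorithm's matching onto vertices that will be needed later. See Section~\ref{sec:hardness}.

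\begin{theorem}\label{thm:hardness}
No integral or fractional algorithm for fully online matching has a competitive ratio above $1-\frac27e^{2/5}\ln\frac52<0.6095$, even on bipartite graphs.
\end{theorem}

\subsection{Other Related Works}

We use the randomized primal dual framework of Devanur, Jain, and Kleinberg~\cite{DJK13}. Linear gain sharing, and the completion of the square in Eqn.~\eqref{eq:square}, come from the analysis of Water-filling in~\cite{HPTTWZ19}. Lemma~\ref{lem:monotone} is a form of the alternating path property~\cite{HKTWZZ20,HTWZ20}. Tuning an algorithm from sample runs that include the current deadline is an idea of~\cite{HTWZ20}.

Several other ingredients have appeared in different problems. Gao et al.~\cite{GHHNYZ21} used weighted sampling among unselected elements for online correlated selection. Huang et al.~\cite{HPYZ26} recently studied online rounding through exponential clocks. Blikstad et al.~\cite{BSVW24} tracked running products of conditional survival probabilities in online edge coloring. Our weight update is the standard one for zero-sum games~\cite{FS99}. The weights can be read as a belief about the optimal partner of $u$, which is close in spirit to the posterior matching principle of Kesselheim et al.~\cite{KMPS26} for fractional online problems.

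On general graphs, the best known integral ratio for fully online matching is $0.539$, by Derakhshan and Yu~\cite{DY26}. We do not improve that ratio or the fractional one. Upper bounds preceding~\cite{TZ24} were given in~\cite{HKTWZZ20,EKLS21}.

\section{Preliminaries}

\paragraph{Model.}
An instance consists of a graph $G=(V,E)$, bipartite throughout this paper, and an ordering of the arrivals and deadlines of its vertices. It is fixed independently of the algorithm's coins. An edge becomes known once both endpoints have arrived, which happens before either deadline. It can be added to the matching up to the earlier of the two deadlines. We write $N^+(u)$ for the set of neighbors of $u$ whose deadlines are later than $u$'s, and $x_+$ for $\max\{x,0\}$.

\paragraph{Integral vs.\ Fractional Algorithms.}
An integral algorithm irrevocably selects whole edges. A fractional one irrevocably increases edge values, keeping the total at each vertex at most one. Either is $\Gamma$-competitive if, on every instance, its expected total value is at least $\Gamma$ times the size of a maximum matching.

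\paragraph{Randomized Online Primal Dual Framework.}
The following lemma is proved by summing its hypothesis over the edges of a maximum matching.

\begin{lemma}[\cite{DJK13}]\label{lem:pd}
Suppose that on every instance there are random variables $\alpha_v\ge0$, for $v\in V$, whose sum is the size of the algorithm's matching, and such that $\E[\alpha_u+\alpha_v]\ge\Gamma$ for all $(u,v)\in E$. Then the algorithm is $\Gamma$-competitive.
\end{lemma}

\section{Balanced Random}\label{sec:algorithm}

We first define the algorithm. We then analyze its matching rule for fixed weights, and finally show that the learned weights give Theorem~\ref{thm:main}.

\subsection{Matching with Weights and Survival Values}

A \emph{weight vector} for a vertex $a$ is a positive vector $w_a=(w_{az})_{z\in N^+(a)}$ with sum one. We ignore the deadlines of vertices with $N^+(a)=\emptyset$. Each vertex $z$ starts with dual variable $\alpha_z=0$ and \emph{survival value} $s_z=1$.

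\paragraph{The Matching Rule.}
The procedure $\Step(a,w_a)$ is executed at $a$'s deadline. Let $S$ be the set of unmatched vertices in $N^+(a)$. If $a$ is matched or $S$ is empty, do nothing. Otherwise let $W=\sum_{z\in S}w_{az}$, and do the following.
\begin{enumerate}
\item Compute $s'_z=s_z(1-w_{az}/W)$ for all $z\in S$.
\item Draw $v\in S$ with probability $w_{av}/W$, and match $a$ to $v$.
\item Set $\alpha_a=\frac13(s_v+s'_v)$ and $\alpha_v=1-\alpha_a$. Replace $s_z$ by $s'_z$ for all $z\in S$.
\end{enumerate}
The dual variables lie in $[0,1]$, never decrease, and sum to the size of the matching.

\paragraph{Learning the Weights.}
At the deadline of $u$, whether or not $u$ is matched, the algorithm builds and stores a list $\mathcal L_u$ of weight vectors. It then uses a random entry of the list in the real execution. See Algorithm~\ref{alg:main}. The simulations have their own variables and fresh coins, so the lists are independent of the coins of the real execution.

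\begin{algorithm}[ht]
\caption{Balanced Random, at the deadline of $u$}\label{alg:main}
\begin{algorithmic}
\STATE let $d=|N^+(u)|$, $\eta=1/(400d^2)$, $T=d/\eta^2$, and $\lambda_v=1$ for all $v\in N^+(u)$
\FOR{$t=1,\dots,T$}
\STATE let $w^t=\lambda/\sum_v\lambda_v$
\STATE simulate $\Step$ from the initial state at all deadlines up to and including $u$'s, where $u$ uses $w^t$ and each earlier vertex $a$ uses an independent uniform entry of $\mathcal L_a$
\STATE for each $v\in N^+(u)$, draw $\ell^t_v\in\{0,1\}$ whose mean is the simulated value of $(\alpha_u+\alpha_v)/2$, and multiply $\lambda_v$ by $1-\eta\ell^t_v$
\ENDFOR
\STATE store $\mathcal L_u=(w^1,\dots,w^T)$
\STATE in the real execution, run $\Step(u,w^t)$ for a uniformly random $t\in\{1,\dots,T\}$
\end{algorithmic}
\end{algorithm}

Each deadline takes $O(d^5)$ simulations, and all numbers involved are rationals of polynomial length. The running time is therefore polynomial, counting a coin flip of rational bias as one operation. The algorithm inspects only edges with an endpoint that has reached its deadline.

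\subsection{Notations and Basic Properties}

Until the proof of Theorem~\ref{thm:main}, every vertex uses an arbitrary \emph{fixed} weight vector. Define
\[
F(s)=\int_s^1\Big(1-\frac23x\Big)\,\mathrm dx=\frac23-s+\frac{s^2}3 .
\]
The ratio $\frac7{12}$ comes from the identity
\begin{equation}\label{eq:square}
F(q)+F(s)+\frac23qs=\frac7{12}+\frac13\Big(q+s-\frac32\Big)^2 .
\end{equation}

To couple different executions, draw independent exponential clocks $\xi_{az}$ of rate $w_{az}$, and let $a$ choose the vertex $z\in S$ with the smallest clock. This gives the probabilities required by $\Step$.

Fix $u$ and $v\in N^+(u)$. Let $M$, $M_{-u}$, $M_{-v}$, and $M_{-uv}$ be the runs on $G$, $G-u$, $G-v$, and $G-\{u,v\}$, all stopped right \emph{before} $u$'s deadline. They use the same clocks and weights, without renormalization. The matching of a run determines which of its vertices are unmatched at each moment. Conditioning on a run always means conditioning on its matching only. Neither $u$ nor $v$ reaches its deadline in these runs. Since $G$ is bipartite, they have no common neighbor.

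\begin{definition}[Survival Probability]
Let $x\in\{u,v\}$, and let $M^-$ be one of the runs from which $x$ is absent. Define
\[
\sigma_x(M^-)=\prod_a\frac{Z_a}{Z_a+w_{ax}} .
\]
The product is over the neighbors $a$ of $x$ that reach their deadlines unmatched during $M^-$. Here $Z_a$ is the total $w_a$-weight of the vertices of $N^+(a)$ that are present and unmatched in $M^-$ right before $a$'s deadline.
\end{definition}

In the next two lemmas, $M^+$ is the run obtained from $M^-$ by putting $x$ back into the graph.

\begin{lemma}[Insertion]\label{lem:insertion}
The following statements hold.
\begin{enumerate}
\item Given $M^-$, vertex $x$ is unmatched in $M^+$ with probability $\sigma_x(M^-)$. In this case the two runs have the same matching.
\item Given $M^-$, the expectation of $\alpha_x$ in $M^+$ is $F(\sigma_x(M^-))$.
\item Given $M_{-uv}$, both $u$ and $v$ are unmatched in $M$ with probability $\sigma_u(M_{-uv})\,\sigma_v(M_{-uv})$. In this case $M$ has the same matching as $M_{-uv}$, and it ends with $s_v=\sigma_v(M_{-uv})$.
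\end{enumerate}
\end{lemma}

\begin{proof}
Fix the matching of $M^-$. For each $a$ that reaches its deadline unmatched, this fixes its candidate set $S_a$ and, if $S_a\ne\emptyset$, its choice. The conditioning says exactly that each such choice has the smallest clock in $S_a$. Each of these conditions involves the clocks of a single $a$, so the clock vectors of different vertices remain independent.

Let $a_1,\dots,a_m$ be the vertices in the product defining $\sigma_x(M^-)$, in order of deadlines. Say that $a_i$ \emph{prefers} $x$ if $\xi_{a_ix}<\xi_{a_iz}$ for all $z\in S_{a_i}$. The minimum of independent exponentials is independent of the index that attains it. Hence these events are conditionally independent, with probabilities $w_{a_ix}/(Z_{a_i}+w_{a_ix})$. The two runs make the same choices until the first $a_i$ that prefers $x$, and this vertex takes $x$ in $M^+$. The first statement follows.

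Let $p_i$ be the product of the first $i$ factors of $\sigma_x(M^-)$, with $p_0=1$. If $x$ is still unmatched when $a_i$'s deadline comes, that step has $s_x=p_{i-1}$ and $s'_x=p_i$. Vertex $a_i$ takes $x$ with probability $p_{i-1}-p_i$. So the expectation of $\alpha_x$ is
\[
\sum_{i=1}^m(p_{i-1}-p_i)\Big(1-\frac{p_{i-1}+p_i}3\Big)=\sum_{i=1}^m\big(F(p_i)-F(p_{i-1})\big)=F(p_m).
\]

For the last statement, take $M^-=M_{-uv}$. Both $u$ and $v$ stay unmatched in $M$ exactly when no vertex prefers either of them, and then the matchings agree. As $u$ and $v$ have no common neighbor, the events concerning $u$ are conditionally independent of those concerning $v$. For the same reason, the presence of an unmatched $u$ does not alter any factor of $s_v$.
\end{proof}

\begin{lemma}[Monotonicity]\label{lem:monotone}
Let $V_1$ be the side of $G$ containing $x$, and $V_2$ the other side. At any moment, the sets $U^-$ and $U^+$ of unmatched vertices of the runs $M^-$ and $M^+$ satisfy
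\[
U^-\cap V_1\subseteq U^+\qquad\text{and}\qquad U^+\cap V_2\subseteq U^- .
\]
Consequently, $\sigma_v(M_{-v})\le\sigma_v(M_{-uv})$ and $\sigma_u(M_{-u})\le\sigma_u(M_{-uv})$.
\end{lemma}

\begin{proof}
The inclusions hold initially. Consider the deadline of $a\in V_1$. The first inclusion can fail only if $a$ gets matched in $M^+$ and stays unmatched in $M^-$. This is impossible, because its partner in $M^+$ is also available in $M^-$. The second can fail only if $a$ takes some $z$ in $M^-$ and $z$ stays unmatched in $M^+$. But then $a$ also reaches its deadline unmatched in $M^+$. Its candidates there include $z$ and form a subset of its candidates in $M^-$, so it takes $z$ there too. For $a\in V_2$, exchange the roles of the two runs.

Now apply the inclusions with $x=u$, $M^-=M_{-uv}$, and $M^+=M_{-v}$. The neighbors $a$ of $v$ lie in $V_1$, and their candidates lie in $V_2$. So every $a$ that contributes a factor to $\sigma_v(M_{-uv})$ also contributes one to $\sigma_v(M_{-v})$, with no larger $Z_a$. Any additional factors are at most one. This proves the first inequality, and the second is symmetric.
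\end{proof}

\subsection{Analysis of Balanced Random}

We need one elementary inequality, whose proof is in Appendix~\ref{app:inequality}.

\begin{lemma}\label{lem:inequality}
Let $q,s\in[0,1]$, $w>0$, and $Z\ge0$, with $Z+w\le1$. Put $r=s/(Z+w)$ and
\begin{equation}\label{eq:R}
R=2(Z+sw)-4s+r\big(3w+(1-w)(2s-rw)\big).
\end{equation}
Then
\[
\Big(q+s-\frac32\Big)^2+qR-(1-s)\Big(q+Z-\frac32\Big)_+^2\ \ge\ \frac{w^2}{32}.
\]
\end{lemma}

Our main technical lemma establishes approximate dual feasibility on average.

\begin{lemma}\label{lem:average}
For any fixed weight vectors, and any vertex $u$ with $d=|N^+(u)|\ge1$, the dual variables right after $u$'s deadline satisfy
\[
\sum_{v\in N^+(u)}w_{uv}\,\E[\alpha_u+\alpha_v]\ \ge\ \frac7{12}+\frac1{96d^2}.
\]
\end{lemma}

\begin{proof}
Consider the moment right before $u$'s deadline. Let $\alpha^\circ$ be the dual variables, $I$ the indicator that $u$ is unmatched, and $W$ the total $w_u$-weight of the unmatched vertices in $N^+(u)$. Let $J_v$ indicate that $u$ then takes $v$. In that case, let $b=\frac13(s_v+s'_v)$ be the share of $u$; the match increases $\sum_z w_{uz}(\alpha_u+\alpha_z)$ by $w_{uv}+(1-w_{uv})b$.

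We always have $WI=W\sum_vJ_v$. Adding and subtracting $\frac23WI$ therefore gives
\[
\sum_vw_{uv}(\alpha_u+\alpha_v)=\sum_vw_{uv}X_v,
\]
where
\[
X_v=\alpha^\circ_v+\Big(\alpha^\circ_u+\frac23WI\Big)+\frac{J_v}{w_{uv}}\Big(w_{uv}+(1-w_{uv})b-\frac23W\Big).
\]
By convexity, $\sum_vw_{uv}^3\ge1/d^2$. It thus suffices to prove $\E[X_v]\ge\frac7{12}+\frac1{96}w_{uv}^2$ for every $v$.

Fix $v$, and write $w=w_{uv}$, $q=\sigma_u(M_{-uv})$, and $s=\sigma_v(M_{-uv})$. Let $Z$ be the total $w_u$-weight of the vertices of $N^+(u)\setminus\{v\}$ that are unmatched at the end of $M_{-uv}$, and let $r=s/(Z+w)$. These quantities are determined by $M_{-uv}$, and $Z+w\le1$. We bound the three terms of $X_v$ in turn.

\paragraph{First Term.}
The function $F$ is decreasing on $[0,1]$. By Lemmas~\ref{lem:insertion} and~\ref{lem:monotone},
\begin{equation}\label{eq:first}
\E[\alpha^\circ_v]=\E\big[F(\sigma_v(M_{-v}))\big]\ge\E[F(s)].
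\end{equation}

\paragraph{Second Term.}
Let $q'=\sigma_u(M_{-u})$, and let $W'$ be the total $w_u$-weight of the vertices of $N^+(u)$ that are unmatched at the end of $M_{-u}$. By Lemma~\ref{lem:insertion}, we have $W=W'$ whenever $I=1$, and
\[
\E\Big[\alpha^\circ_u+\frac23WI\ \Big|\ M_{-u}\Big]=F(q')+\frac23q'W'.
\]
To bound the expectation of the right-hand side, condition on $M_{-uv}$.
\begin{itemize}
\item With probability $s$, vertex $v$ is unmatched in $M_{-u}$, and the two matchings agree. Then $W'=Z+w$. Also $q'=q$, since $v$ is not a candidate of any neighbor of $u$.
\item Otherwise, Lemma~\ref{lem:monotone} with $x=v$ gives $q'\le q$ and $W'\ge Z$. By Eqn.~\eqref{eq:square},
\begin{align*}
F(q')+\frac23q'W'-F(q)-\frac23qZ
&\ge\frac13\Big(q'+Z-\frac32\Big)^2-\frac13\Big(q+Z-\frac32\Big)^2\\
&\ge-\frac13\Big(q+Z-\frac32\Big)_+^2 .
\end{align*}
The last step uses $q'\le q$ when $q+Z\le\frac32$, and is immediate otherwise.
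\end{itemize}
Combining the two cases,
\begin{equation}\label{eq:second}
\E\Big[\alpha^\circ_u+\frac23WI\Big]\ge\E\Big[F(q)+\frac23q(Z+sw)-\frac{1-s}3\Big(q+Z-\frac32\Big)_+^2\Big].
\end{equation}

\paragraph{Third Term.}
The clocks of $u$ have not been used before its deadline. So, given $M_{-uv}$, the last statement of Lemma~\ref{lem:insertion} shows that $J_v=1$ with probability $qs\cdot\frac{w}{Z+w}=qrw$. On this event, $W=Z+w$, $s_v=s$, and $s'_v=s-rw$. Using $r(Z+w)=s$, the expectation of the third term is
\begin{equation}\label{eq:third}
\E\Big[\frac q3\Big(r\big(3w+(1-w)(2s-rw)\big)-2s\Big)\Big].
\end{equation}

Add Eqns.~\eqref{eq:first}, \eqref{eq:second}, and~\eqref{eq:third}. With $R$ as in Eqn.~\eqref{eq:R}, we get
\[
\E[X_v]\ge\E\Big[F(q)+F(s)+\frac23qs+\frac{qR}3-\frac{1-s}3\Big(q+Z-\frac32\Big)_+^2\Big].
\]
By Eqn.~\eqref{eq:square} and Lemma~\ref{lem:inequality}, this is at least $\frac7{12}+\frac{w^2}{96}$.
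\end{proof}

It remains to pass from the average to the individual constraints.

\begin{theorem}[Theorem~\ref{thm:main} Restated]
Algorithm~\ref{alg:main} is $\frac7{12}$-competitive on bipartite graphs.
\end{theorem}

\begin{proof}
Fix $u$ and $v\in N^+(u)$, and consider the construction of $\mathcal L_u$. Round $t$ multiplies $\sum_z\lambda_z$ by $1-\eta\langle w^t,\ell^t\rangle$. Comparing the final $\lambda_v$ with the final sum gives
\[
(1-\eta)^{\sum_t\ell^t_v}\le d\exp\Big(-\eta\sum_t\langle w^t,\ell^t\rangle\Big).
\]
Take logarithms, and use $-\ln(1-\eta)\le\eta+\eta^2$ and $\sum_t\ell^t_v\le T$. For every outcome,
\begin{equation}\label{eq:regret}
\frac1T\sum_t\ell^t_v\ \ge\ \frac1T\sum_t\langle w^t,\ell^t\rangle-\eta-\frac{\ln d}{\eta T}\ \ge\ \frac1T\sum_t\langle w^t,\ell^t\rangle-2\eta .
\end{equation}

The coins used by $\Step$ in simulation $t$ are independent of all the weight vectors used in that simulation. Conditioning on these vectors and applying Lemma~\ref{lem:average},
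\[
2\,\E\big[\langle w^t,\ell^t\rangle\big]\ge\frac7{12}+\frac1{96d^2}.
\]

Given the earlier lists and $w^t$, simulation $t$ is distributed as the real execution in which $u$ selects index $t$. Hence the real dual variables right after $u$'s deadline satisfy
\[
\E[\alpha_u+\alpha_v]=\frac2T\sum_t\E[\ell^t_v]\ \ge\ \frac7{12}+\frac1{96d^2}-4\eta\ >\ \frac7{12},
\]
by Eqn.~\eqref{eq:regret} and $4\eta=1/(100d^2)$. The expectation is over all coins, including those of the simulations. Dual variables never decrease, so Lemma~\ref{lem:pd} applies.
\end{proof}

\section{Hardness from Nested Neighborhoods}\label{sec:hardness}

We prove Theorem~\ref{thm:hardness} by giving a distribution over instances on which every algorithm does poorly.

\subsection{The Hard Instance}

Let $K$ be a multiple of $5$, and set
\[
c=\frac25,\qquad k=cK,\qquad n=K^k,\qquad\rho=\Big(1-\frac1K\Big)^k .
\]
Both $cn$ and $\rho n$ are integers, and $\rho\ge1-c>c$. The instance has $m$ stages. Each stage starts with a set $C$ of $cn$ vertices that have arrived but have not reached their deadlines. In the first stage these are isolated vertices. A stage has three steps, and all random choices are fresh.

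\begin{enumerate}
\item A set $B$ of $n$ vertices arrives, labeled by the strings in $[K]^k$. All of them are initially \emph{live}. Let $B_\pi$ be the set of those with prefix $\pi$. Partition $C$, in a fixed way, into blocks $C_\pi$, one for each string $\pi$ of length $j\in\{0,\dots,k-1\}$, with $|C_\pi|=n/K^{j+1}$. These sizes sum to $kn/K=cn$. Every vertex of $C_\pi$ is adjacent to every vertex of $B_\pi$.

\item Process these strings $\pi$ in a fixed order of nondecreasing length. When $\pi$ is processed, $B_\pi$ is either entirely live or entirely \emph{retired}.
\begin{itemize}
\item If it is live, the vertices of $C_\pi$ reach their deadlines. Then we draw $i\in[K]$ uniformly and retire $B_{\pi i}$.
\item If it is retired, each vertex of $C_\pi$ receives a newly arrived private neighbor, and then reaches its deadline.
\end{itemize}
Exactly $\rho n$ vertices are live after this step.

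\item While more than $cn$ vertices are live, a new vertex arrives, adjacent to all live vertices, and immediately reaches its deadline. Then we retire a uniformly random live vertex.
\end{enumerate}

The $cn$ vertices that remain live \emph{survive}, and form the set $C$ of the next stage. All deadlines not specified above, including those of retired vertices, come after the last stage.

The graph is bipartite. In each stage, $C$ and the vertices of Step~3 are on one side, and $B$ and the private neighbors are on the other. The sides alternate from stage to stage.

The graph also has a matching with $\rho n$ edges per stage. Match each $C_\pi$ to the set $B_{\pi i}$ retired right after it, which has the same size, or else to its private neighbors. Match each vertex of Step~3 to the vertex retired right after it.

\subsection{Analysis of the Hard Instance}

Fix a fractional algorithm, possibly randomized; integral algorithms are a special case. The value of an edge is final at the earlier deadline of its endpoints. We say that this endpoint \emph{sends} the value to the other one. The \emph{load} of a vertex is the total value sent to it.

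The senders of a stage are the $\rho n$ vertices of $C$ and of Step~3. Their loads were all received in the previous stage, and are zero for the vertices of Step~3. Let $L_t$ be the expected total load of $C$ in stage $t$, and let $L_{m+1}$ be that of the last survivors. Let $D_t\ge0$ be the expected total capacity that the senders of stage $t$ leave unused. The expected value sent in stage $t$ is then
\begin{equation}\label{eq:stage}
\rho n-L_t-D_t .
\end{equation}

\begin{lemma}\label{lem:load}
Let $H=\sum_{i=cn+1}^{\rho n}\frac1i$. For every stage $t$,
\[
L_{t+1}\ge c\,(cn-L_t)+cnH-D_t .
\]
\end{lemma}

\begin{proof}
We have $L_{t+1}$ equal to the expected sum of the values sent in stage $t$, each multiplied by the probability that its receiver survives, conditioned on the history at the time of sending.

Let $\pi$ have length $j$. If $B_\pi$ is live when $\pi$ is processed, each of its vertices has conditional survival probability
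\[
\Big(1-\frac1K\Big)^{k-j}\cdot\frac c\rho=c\Big(1-\frac1K\Big)^{-j}.
\]
Otherwise, every receiver of $C_\pi$ has survival probability zero. The first case has probability $(1-\frac1K)^j$, independently of the loads on $C$. So if the vertices of $C_\pi$ sent all of their remaining capacity, their expected contribution would be $c$ times the expectation of that capacity. Summed over $\pi$, this is $c(cn-L_t)$.

When a vertex of Step~3 has $i$ live neighbors, each survives with probability $cn/i$. If these senders used their full capacity, they would contribute $cnH$ in total.

All the multipliers are probabilities, so unused capacity reduces the total by at most $D_t$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:hardness} Restated]
Every algorithm has competitive ratio at most $1-\frac27e^{2/5}\ln\frac52$ on bipartite graphs.
\end{theorem}

\begin{proof}
Let $\bar L$ and $\bar D$ be the averages of $L_t$ and $D_t$ over $t=1,\dots,m$. Average Lemma~\ref{lem:load} over the stages, using $L_1=0$ and $L_{m+1}\le cn$. This gives
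\[
(1+c)(\bar L+\bar D)\ \ge\ (1+c)\bar L+\bar D\ \ge\ cn\Big(c+H-\frac1m\Big).
\]
Every instance in the distribution has a matching of size $m\rho n$. By Eqn.~\eqref{eq:stage}, the competitive ratio is at most
\[
1-\frac{\bar L+\bar D}{\rho n}\ \le\ 1-\frac{c\,(c+H-1/m)}{(1+c)\rho}.
\]
Let $m$ and $K$ tend to infinity. Then $\rho\to e^{-c}$ and $H\to\ln(e^{-c}/c)$, so the bound tends to
\[
1-\frac{c\,e^{c}\ln(1/c)}{1+c}=1-\frac27e^{2/5}\ln\frac52\approx0.60944 .\qedhere
\]
\end{proof}

\section{Future Directions}

\paragraph{Reaching $2-\sqrt2$.}
With slope $\kappa$ in place of $\frac23$ in the gain sharing, the constant in Eqn.~\eqref{eq:square} becomes $2-\kappa-\frac1{2\kappa}$, which equals $2-\sqrt2$ at $\kappa=1/\sqrt2$. However, an unmatched vertex with $d$ untouched candidates of equal weight adds $\kappa+(1-\frac32\kappa)/d+\kappa/(2d^2)$ to the weighted sum in Lemma~\ref{lem:average}. For $\kappa>\frac23$ and large $d$, this is less than the $\kappa$ that the identity calls for. Whether an integral algorithm can reach $2-\sqrt2$, or pass it by matching eagerly, remains open.

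\paragraph{General Graphs.}
Balanced Random is well defined on any graph. Our analysis needs bipartiteness for Lemma~\ref{lem:monotone} and for the absence of common neighbors. It would be interesting to know whether a variant beats $0.539$ on general graphs.

\appendix

\section{Proof of Lemma~\ref{lem:inequality}}\label{app:inequality}

Write $Y=Z+w\le1$, so that $s=rY$ and $2Y(1-r)^2=2Y-4s+2rs$. With this identity, Eqn.~\eqref{eq:R} rearranges to
\begin{equation}\label{eq:R2}
R=(2Z+w)(1-r)^2+w(1-r)(2s-1)+r^2w^2 .
\end{equation}
Let $A=q+s-\frac32$, $\delta=(1-r)_+$, and $h=(\frac12-s)_+$. We will prove
\begin{align}
R&\ge2Z\delta^2-h^2+\frac{w^2}8,\label{eq:a}\\
A^2+2qZ\delta^2&\ge h^2+(1-s)\Big(q+Z-\frac32\Big)_+^2+\Big(\frac12-q\Big)_+^2 .\label{eq:b}
\end{align}
Since $q\le1$, these imply that the left-hand side in the lemma is at least $\frac18qw^2+(\frac12-q)_+^2$. If $q\ge\frac14$, the first summand is at least $w^2/32$. Otherwise the second is at least $\frac1{16}\ge w^2/32$.

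\paragraph{Proof of Eqn.~\eqref{eq:a}.}
We use Eqn.~\eqref{eq:R2} in three cases.
\begin{itemize}
\item Suppose $r\ge1$, so $\delta=0$. Since $2Z+w\ge Y$ and $2s-1\le s=rY$,
\[
R\ge Y(r-1)^2-Y(r-1)rw+r^2w^2=Y\Big(r-1-\frac{rw}2\Big)^2+\Big(1-\frac Y4\Big)r^2w^2\ge\frac34w^2 .
\]
\item Suppose $r<1$ and $s\ge\frac12$. The middle term of Eqn.~\eqref{eq:R2} is nonnegative, and $r\ge s\ge\frac12$. Hence $R\ge2Z\delta^2+w^2/4$.
\item Suppose $r<1$ and $s<\frac12$. Then $2s-1=-2h$, and $w\le1$ gives
\[
R=2Z\delta^2+w(\delta-h)^2-wh^2+r^2w^2\ge2Z\delta^2-h^2+w^2\big((\delta-h)^2+r^2\big).
\]
The numbers $\delta-h$ and $r$ sum to $1-h\ge\frac12$, so their squares sum to at least $\frac18$.
\end{itemize}

\paragraph{Proof of Eqn.~\eqref{eq:b}.}
If $q\le\frac12$, then $(q+Z-\frac32)_+=0$. Moreover, $-A=(\frac12-q)+(1-s)\ge(\frac12-q)+h$, and squaring proves the claim.

Now let $q>\frac12$, so that the last term vanishes, and put $\Delta=(Z-s)_+$. From $s\ge rZ$ we get $\Delta\le Z\delta$, and therefore $2qZ\delta^2\ge Z^2\delta^2\ge\Delta^2$. It suffices to show that
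\[
A^2+\Delta^2\ge h^2+(1-s)\Big(q+Z-\frac32\Big)_+^2 .
\]
\begin{itemize}
\item If $s\ge\frac12$, then $h=0$ and $q+Z-\frac32\le|A|+\Delta$. The right-hand side is at most $\frac12(|A|+\Delta)^2\le A^2+\Delta^2$.
\item If $s<\frac12$, then $-A\ge h$ and $q+Z-\frac32\le Z-\frac12\le\Delta$. The two terms on the right are at most $A^2$ and $\Delta^2$, respectively. \qed
\end{itemize}

\end{document}
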